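\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Zt}{\hat{\mathbb Z}_2}
\newcommand{\Qt}{\hat{\mathbb Q}_2}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\sq}{\mathrm{sq}}
\newcommand{\trf}{\mathrm{trf}}
\newcommand{\Lg}{\mathrm{Lg}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\aug}{\mathrm{aug}}
\newcommand{\gen}[1]{\langle #1\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
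\newtheorem{nota}[subsection]{Notation}
\newtheorem{defi}[subsection]{Definition}
\newtheorem{rem}[subsection]{Remark}

\title{The Whitehead group of finite $2$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a finite presentation of the torsion subgroup $SK_1(\Z P)$ of the Whitehead group of an arbitrary finite $2$-group $P$, in terms of a genetic basis of $P$ and of its bar complex in degrees $2$ and $3$. The presentation accounts for the quaternionic representations of $P$, and for the extension of $SK_1(\Zt P)$ by $Cl_1(\Z P)$. Together with Oliver's results for odd primes, it determines the Whitehead group of every group of prime power order. As an application, we compute the Whitehead groups of the extra-special and almost extra-special $2$-groups.

\smallskip\noindent{\bf Keywords:} Whitehead group, $2$-groups, genetic basis, topological cyclic homology.

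\smallskip\noindent{\bf MSC2020:} 19B28, 19D55, 20C05, 20D15.
\end{abstract}

\section*{Introduction}

The Whitehead group $Wh(G)$ goes back to the work of J.H.C.~Whitehead on simple homotopy types \cite{Wh}. When $G$ is finite, it is the product of a free abelian group of known rank and of the finite group $SK_1(\Z G)$. The standard reference is Oliver's book \cite{Ol}. For a $p$-group $P$ there is an extension
\begin{equation}\label{ext}
0\to Cl_1(\Z P)\to SK_1(\Z P)\to SK_1(\hat\Z_pP)\to 0,
\end{equation}
whose right hand term was computed by Oliver for all $p$. For $p$ odd, he proved that (\ref{ext}) splits, and he presented $Cl_1(\Z P)$ by means of determinants (\cite{Ol}, Theorem 9.5). Bouc and Romero \cite{BR} translated this presentation into the language of genetic bases, and obtained from it the Whitehead groups of the extra-special and almost extra-special $p$-groups, for $p$ odd.

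Less is known for $p=2$, although $2$-groups are the ones that matter for closed manifold surgery obstructions (see \cite{HU}). Abelian $2$-groups are treated in \cite{ADOS}, and several other families in \cite{Ol}. The general description given in Chapter 9 of \cite{Ol} is only partial: it leaves aside the quaternionic representations, and is continued there in conjectural form. As far as we know, no complete description has appeared since.

In this paper we describe $SK_1(\Z P)$ for every finite $2$-group $P$. Let $\Gamma(P)$ be the product of the following groups:
\begin{itemize}
\item a group $\{\pm1\}$ for the trivial character, and one for each element of a basis of $\mathrm{Hom}(P,\{\pm1\})$;
\item the roots of unity of $\mathrm{End}_{\Q P}V$, for each simple $\Q P$-module $V$ of complex type;
\item a group of order $2$ for each simple $\Q P$-module of quaternionic type.
\end{itemize}
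For $h\in P$ and $g\in C_P(h)\sqcup\{-1\}$ we define $u(g,h)\in\Gamma(P)$. Its components of the first two kinds are the determinants of $g$ on the fixed points of $h$. Its quaternionic components are given by formula (\ref{uU}) below. We also define a $3$-cocycle $\kappa$ of $P$ with values in the quaternionic factors of $\Gamma(P)$. Our main result is the following.

\begin{thmA}
Let $P$ be a finite $2$-group, and let $\mathcal Z(P)$ be the group of $2$-cycles of its bar complex. Then $SK_1(\Z P)$ is isomorphic to the quotient of $\mathcal Z(P)\times\Gamma(P)$ by the subgroup generated by the elements
\begin{enumerate}
\item $\big(\partial b,\ \kappa(b)\big)$, for $b=[g_1|g_2|g_3]$ with $g_i\in P$;
\item $\big([g|h]-[h|g],\ u(g,h)\big)$, for commuting $g,h\in P$;
\item $\big(0,\ u(-1,h)\big)$, for $h\in P$.
\end{enumerate}
The subgroup $Cl_1(\Z P)$ corresponds to the image of $\Gamma(P)$.
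\end{thmA}

In particular, we can remove the hypothesis on $p$ from the main theorem of \cite{BR}. We write $*$ for central products.

\begin{thmB}
Let $r\geq1$.
\begin{enumerate}
\item The group $Wh(D_8^{*r})$ is trivial.
\item The group $Wh(Q_8*D_8^{*(r-1)})$ is trivial if $r\leq2$, and has order $2$ if $r\geq3$.
\item The group $Wh(D_8^{*r}*C_4)$ is trivial if $r=1$, has order $2$ if $r=2$, and is cyclic of order $4$ if $r\geq3$.
\end{enumerate}
\end{thmB}

Assertion 1 follows at once from \cite{Ol}, where the groups of order at most $16$ can also be found. We do not treat groups whose order is not a prime power. Theorem A decides, for each given $2$-group, whether (\ref{ext}) splits, but we do not know whether it always does.

The determinant relations, and the idea of combining them with the classes of commuting pairs in $H_2(P)$, are due to Oliver. So is the description of $K_2(\Zt P)$ for abelian $P$ \cite{Ol87}, part of which reappears below. What is new is the quaternionic part, and a proof which applies to all $2$-groups and controls the extension (\ref{ext}). We obtain generators of $K_2(\Zt P)$ from the theorem of B\"okstedt, Hsiang and Madsen on topological cyclic homology \cite{BHM} (see \cite{HN} and \cite{Mo} for other uses of this theory for group rings). We then compute their norm residue symbols by mapping $P$ to iterated wreath products, where they are detected on small subgroups, in the spirit of Quillen \cite{Qu}.

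The paper has three sections. Section 1 collects the results we use on Whitehead groups, genetic bases and topological cyclic homology. Section 2 contains the definitions of $u$ and $\kappa$ and the proof of Theorem A. Theorem B is proved in Section 3.

\section{Preliminaries}

All the groups denoted by $P$, $G$ or $R$ are finite $2$-groups. We write $BP$ for the nerve of $P$ and for its realization, and $\pm P^{\ab}$ for $\{\pm1\}\times P^{\ab}$. The group of $N$-th roots of unity is $\mu_N$, and $\mu(K)$ is the group of roots of unity of a field $K$. We identify $\F_2$ with $\{\pm1\}$ when convenient.

\subsection{About the Whitehead group}

We use the following results from \cite{Ol}. The group $Wh(P)$ is the product of $SK_1(\Z P)$ and of a free abelian group, whose rank is the number of irreducible real representations of $P$ minus the number of rational ones (Theorems 2.6 and 7.4). The group $K_1(\Zt P)$ is a finitely generated $\Zt$-module, with torsion subgroup $\pm P^{\ab}\times SK_1(\Zt P)$ (Wall's theorem, Chapter 7).

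By Chapters 3 and 4, there is a finite quotient $C(P)$ of $K_2(\Qt P)$, in which the image of $K_2(\Z P)$ is trivial, and an exact sequence
\begin{equation}\label{loc}
K_2(\Zt P)\longrightarrow C(P)\stackrel{\partial}{\longrightarrow}SK_1(\Z P)\longrightarrow SK_1(\Zt P)\longrightarrow0.
\end{equation}
The image of $\partial$ is $Cl_1(\Z P)$. The map $\partial$ is induced by the boundary map of the localization sequence, which comes from the fact that $K(\Z P)\to K(\Z[\frac12]P)$ and $K(\Zt P)\to K(\Qt P)$ have the same relative groups in positive degrees.

The group $C(P)$ has one factor for each simple factor $A$ of $\Q P$. Let $K$ be the center of $A$, so that $K\otimes\Qt$ is a field with the same roots of unity as $K$.
\begin{itemize}
\item If $A$ is a matrix algebra over a real field, the factor is trivial.
\item If $A$ is a matrix algebra over an imaginary field, the factor is $\mu(K)$, and the map from $K_2(A\otimes\Qt)$ is the norm residue symbol.
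\item Otherwise $A$ is a matrix algebra over a quaternion algebra, and the factor is $\{\pm1\}$. For $a$ central, the symbol $\{a,b\}$ maps to the Hilbert symbol of $a$ and the reduced norm of $b$.
\end{itemize}

We also use Moore's theorem (\cite{Mi}, Appendix): for a finite extension $F$ of $\Qt$, the norm residue symbol $K_2(F)\to\mu(F)$ is onto, with divisible kernel. For a power $N\geq4$ of $2$, set $F_N=\Qt(\mu_N)$, and let $F_\infty$ be the union of these fields.

\begin{lem}\label{symbol}
There is a homomorphism $s:K_2(F_\infty)\to\mu(F_\infty)$ with the following properties.
\begin{enumerate}
\item On $K_2(F_N)$ it is an odd power of the norm residue symbol. For $\zeta\in\mu_N$ and a unit $v$ of $F_N$, we have $s\{\zeta,v\}=\zeta^{\Tr(\log v)/N}$, where $\Tr$ is the trace from $F_N$ to $\Qt$.
\item It is trivial on $K_2(\Qt)$. If $\zeta$ has order $N\geq8$, it is the norm residue symbol on $K_2\big(\Qt(\zeta-\zeta^{-1})\big)$.
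\end{enumerate}
\end{lem}

\begin{proof}
The norm maps the units of $F_N$ onto $1+N\Zt$. By local reciprocity, the norm residue symbol of $\zeta$ and $v$ is $\zeta^{\pm(n-1)/N}$, where $n$ is the norm of $v$. The maps $n\mapsto(n-1)/N$ and $n\mapsto(\log n)/N$ are surjective homomorphisms from the procyclic group $1+N\Zt$ to $\Z/N$, so they differ by an odd factor. Hence an odd power $s_N$ of the norm residue symbol satisfies the formula. By Moore's theorem, the restriction of $s_{2N}$ to $K_2(F_N)$ factors through $s_N$. The two maps agree on the symbols $\{\zeta,v\}$, which $s_N$ maps onto $\mu_N$. So they agree, and this defines $s$.

The group $K_2(\Qt)$ is generated by $\{-1,-1\}$ modulo a divisible subgroup, and $s\{-1,-1\}=1$. Finally, let $\sigma$ be the automorphism $\zeta\mapsto-\zeta^{-1}$ of $F_N$. The element $\{\zeta,v\}\{-\zeta^{-1},\sigma v\}$ comes from the fixed field $\Qt(\zeta-\zeta^{-1})$, by transfer, and $s$ maps it to $(-1)^{\Tr(\log v)/N}$. So $s$ is non-trivial on $K_2$ of this field, and Moore's theorem concludes.
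\end{proof}

A finite dimensional $F_\infty P$-module $V$ gives a map $K_2(\Qt P)\to K_2(F_\infty)$. We denote by $\varphi_V$ its composition with $s$. Then $\varphi_{V\oplus V'}=\varphi_V\varphi_{V'}$.

If $Q$ is a generalized quaternion group, we denote by $\varphi_Q:K_2(\Qt Q)\to\F_2$ the map to the factor of $C(Q)$ given by the faithful simple factor $\Delta$ of $\Q Q$.

\begin{lem}\label{resQ}
Suppose that $Q$ has order $2N$. If $C$ is a cyclic subgroup of $Q$ and $\lambda$ is a faithful linear character of $C$, the restriction of $\varphi_Q$ to $K_2(\Qt C)$ is $\varphi_\lambda^{N/2}$.
\end{lem}

\begin{proof}
The image of $\Qt C$ in $\Delta\otimes\Qt$ lies in a maximal subfield isomorphic to $F_N$. Some norm from this field to the center is not a square, so the map to $C(Q)$ is non-trivial on $K_2(F_N)$. By Moore's theorem it is $s^{N/2}$ there.
\end{proof}

\subsection{About genetic bases}

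By a $(P,R)$-biset we always mean a finite biset $U$ which is free as a right $R$-set. Tensoring with the bimodule spanned by $U$ gives maps $U_*$ from the $K$-theory of the group rings of $P$ to that of the group rings of $R$. When $R=Q$ is generalized quaternion, we set $\varphi_U=\varphi_Q\circ U_*$.

Let $B_U$ be the nerve of the action groupoid of $P$ on $U/R$. It is a finite covering of $BP$. A choice of representatives for $U/R$, which we fix, gives a map $B_U\to BR$.

A genetic basis of $P$ (\cite{Bo}, Chapter 9; see also \cite{BR}) is a set $\mathcal S$ of subgroups with the following properties. For $S\in\mathcal S$, the group $R_S=N_P(S)/S$ is cyclic, generalized quaternion, or dihedral or semidihedral of order at least $16$. Let $\Phi_S$ be its faithful simple rational module, and view $P/S$ as a $(P,R_S)$-biset. Then the modules $V(S)=\Q[P/S]\otimes_{\Q R_S}\Phi_S$ are the simple $\Q P$-modules, without repetition, and $V(S)$ has the same endomorphism algebra $K_S$ as $\Phi_S$.

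We call $S$ \emph{complex} if $R_S$ is semidihedral, or cyclic of order at least $4$. Then $K_S$ is a field $\Q(\zeta-\zeta^{-1})$ or $\Q(\zeta)$, which we embed in $F_\infty$, and we extend scalars in $V(S)$ from $K_S$ to $F_\infty$. We call $S$ \emph{quaternionic} if $R_S$ is generalized quaternion. By Lemma \ref{symbol}, the maps $\varphi_{V(S)}$ and $\varphi_{P/S}$ give an identification
\[C(P)=\prod_{S\ \rm complex}\mu(K_S)\times\prod_{S\ \rm quaternionic}\F_2 .\]

\subsection{About topological cyclic homology}

For a space $Y$, let $\Sp[Y]$ be the suspension spectrum of $Y_+$, and $\Lambda Y$ the free loop space, with its action of the circle group $\T$. Let $\ev:\Lambda Y\to Y$ be the evaluation map, and let $\sq:\Lambda Y\to\Lambda Y$ be the map which runs twice through each loop. We write $\eta$ and $\nu$ for the Hopf classes, and identify $\pi_1\Sp[BP]$ with $\pm P^{\ab}$, so that $\eta$ corresponds to $-1$.

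The assembly map $\Sp[BP]\to K(\Zt P)$ factors through $K(\Z P)$. A $(P,R)$-biset $U$ gives a map $U_*:\Sp[BP]\to\Sp[BR]$, namely the transfer to $B_U$ followed by the map $B_U\to BR$. It is compatible with assembly, since $\Sp[BP]$ is the $K$-theory of finite free $P$-sets, on which $U_*$ is induced by $-\times_PU$ (see \cite{KP}).

In the rest of this section spectra are $2$-completed. This does not change $K_1(\Zt P)$, the groups $K_2(\Zt P)/2^k$, or $K$-theory with coefficients in $\Z/2^k$. We need three results.
\begin{itemize}
\item The cyclotomic trace $K(\Zt P)\to TC(\Zt P)$ is bijective on $\pi_i$ for $i\geq0$ \cite{HM}.
\item The map $TC(\Sp[P])\to TC(\Zt P)$, where $\Sp[P]$ is the spherical group ring, is bijective on $\pi_1$ and surjective on $\pi_2$. Indeed the fiber of $K(\Sp[P])\to K(\Z P)$ is $1$-connected \cite{Wa}, and is also the fiber of the map on $TC$ \cite{DGM}.
\item There is a homotopy cartesian square (\cite{BHM}; \cite{NS}, Section IV.3)
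\begin{equation}\label{square}
\begin{array}{ccc}
TC(\Sp[P])&\stackrel{\ell}{\longrightarrow}&\Sigma\,\Sp[(\Lambda BP)_{h\T}]\\
\downarrow&&\downarrow{\scriptstyle\trf}\\
\Sp[\Lambda BP]&\stackrel{1-\sq}{\longrightarrow}&\Sp[\Lambda BP],
\end{array}
\end{equation}
natural in the unbased space $BP$, where $\trf$ is the circle transfer. The left map induces the Dennis trace on $K$-theory, and its composition with the assembly map is the inclusion of the constant loops.
\end{itemize}

\begin{lem}\label{split}
There is a natural splitting $TC(\Sp[P])\simeq\Sp[BP]\vee X(P)$, where the first summand is given by assembly and $X(P)$ is the fiber of $\omega=\ev\circ\trf$. The resulting map $\Sigma^{-1}\Sp[BP]\to X(P)\to TC(\Sp[P])$ is the product of the assembly map by a fixed class $\theta\in\pi_{-1}TC(\Sp)$.
\end{lem}

\begin{proof}
The left map of (\ref{square}) followed by $\ev$ is a retraction of the assembly map. Let $X(P)$ be its fiber, and let $J$ be the fiber of $\ev:\Sp[\Lambda BP]\to\Sp[BP]$. Then $X(P)$ is the pullback of $\trf$ along $1-\sq:J\to\Sp[\Lambda BP]$. We have $\ev\circ\sq=\ev$, and a power of $\sq$ maps $\Lambda BP$ to the component of the constant loops, on which $\ev$ is an equivalence. So $\sq$ is nilpotent on $\pi_*J$, and $1-\sq$ is a self-equivalence of $J$. Hence $X(P)$ is the fiber of $\omega$.

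The last map of the statement is the boundary map of (\ref{square}), restricted to the constant loops. It is natural in the space $BP$, and its source is a homology theory. It is therefore obtained by assembly from its value $\theta$ on a point.
\end{proof}

Let $\Pi(P)$ be the set of pairs $(g,h)$, with $h\in P$ and $g\in C_P(h)\sqcup\{-1\}$. The group $\pi_0\Sp[(\Lambda BP)_{h\T}]$ is the free $\Zt$-module $\Zt[P/{\sim}]$ on the conjugacy classes of $P$, and
\[L(P):=\pi_1\Sp[(\Lambda BP)_{h\T}]=\bigoplus_{h\in P/\sim}\{\pm1\}\times\big(C_P(h)/\gen h\big)^{\ab}.\]
The group $L(P)$ is generated by the obvious classes $[g,h]$, for $(g,h)\in\Pi(P)$.

If $P$ is abelian, then $BP$ acts on itself by translations. So (\ref{square}) is a square of $\Sp[BP]$-modules, and $[g,h]$ is the product of $g\in\pi_1\Sp[BP]$ with the class of $h$. The transfer of a point is a circle with its invariant framing. Thus, for any $P$, we have
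\[\omega(h)=-h\in\pm P^{\ab}\qquad\hbox{and}\qquad\omega[g,h]=g\cdot(-h),\]
the product being taken in an abelian subgroup. We get an exact sequence
\begin{equation}\label{les}
\pi_3\Sp[BP]\stackrel{\theta}{\to}\pi_2X(P)\to L(P)\stackrel{\omega}{\to}\pi_2\Sp[BP]\to\pi_1X(P)\stackrel{\ell}{\to}\Zt[P/{\sim}]\stackrel{\omega}{\to}\pm P^{\ab}.
\end{equation}
The retraction $K_1(\Zt P)\to\pm P^{\ab}$ factors through $K_1(\Zt P^{\ab})$, so it kills $SK_1(\Zt P)$. By Wall's theorem, $SK_1(\Zt P)$ is then the torsion subgroup of $\pi_1X(P)$, that is, the cokernel of $\omega:L(P)\to\pi_2\Sp[BP]$. Moreover $\pi_2X(P)$ and $K_2(\Zt P)$ have the same image in $C(P)$, because the summand $\pi_2\Sp[BP]$ comes from $K_2(\Z P)$.

\section{$SK_1$ of finite $2$-group algebras}

\subsection{The presentation}\label{pres}

Let $C_*(P)$ be the normalized bar complex of $P$. Two commuting elements $g,h$ define a simplicial map $f_{g,h}$ to $BP$ from the torus made of two triangles. Its fundamental cycle maps to $c_{g,h}=[g|h]-[h|g]$. We also set $c_{-1,h}=0$. The symbol $-1$ acts as the scalar $-1$ in every representation.

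\begin{nota}\label{quat}
Let $Q$ be a generalized quaternion group of order $2N$, with central involution $z$, and let $a\in Q$ have order $N$. Let $w,x:Q\to\F_2$ be homomorphisms with $\ker w=\gen a$ and $x(a)=1$, and set
\[\kappa[q_1|q_2|q_3]=w(q_1)x(q_2)x(q_3).\]
This cocycle represents $wx^2\in H^3(Q;\F_2)$. This class vanishes on each cyclic subgroup $C$: either $w$ vanishes on $C$, or $C$ has order $4$ and $x^2$ vanishes on $C$.

The abelian subgroups of $Q$ are cyclic. So a map from a torus to $BQ$ lifts to the covering which corresponds to a cyclic subgroup. There, the image of the fundamental cycle bounds a $3$-chain, which we call a \emph{filling} of the torus. By the previous paragraph, the value of $\kappa$ on a filling does not depend on the choices.

For $q\in Q$, let $o(q)\in\F_2$ be $1$ if $q$ has order $N$, and $0$ otherwise. Let $\iota(q)\in\F_2$ be $1$ if $q=1$, and $0$ otherwise. The function $o$ is additive on each cyclic subgroup. The function $q\mapsto o(q)+w(q)x(q)$ is additive on $Q$, being equal to $x$ if $N>4$, and to $w+x$ if $N=4$.
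\end{nota}

Let $U$ be a $(P,Q)$-biset. For $b\in C_3(P)$, let $\kappa_U(b)$ be the value of $\kappa$ on the image in $BQ$ of the full preimage of $b$ in $B_U$.

Let $g,h\in P$ commute. The pullback of $B_U$ along $f_{g,h}$ is a union of tori, one for each orbit $O$ of $\gen{g,h}$ on $U/Q$, and each of them maps to $BQ$. Let $\kappa_O$ be the value of $\kappa$ on a filling of the torus of index $O$. Suppose that $O$ consists of $r_O$ orbits of $\gen h$, of length $m$. Choose $\xi\in U$ above $O$, and an integer $k$ such that $g^{r_O}h^k$ fixes $\xi Q$. Define commuting elements $g_O,h_O\in Q$ by
\[h^m\xi=\xi h_O,\qquad g^{r_O}h^k\xi=\xi g_O.\]
We set
\begin{equation}\label{uU}
\begin{aligned}
\tau_U(g,h)&=\sum_O\Big(o(g_O)\big(1+o(h_O)+\iota(h_O)\big)+(r_O-1)\,o(h_O)\Big),\\
u_U(g,h)&=\tau_U(g,h)+\sum_O\kappa_O,\\
u_U(-1,h)&=\tau_U(-1,h)=\sum_Oo(h_O),
\end{aligned}
\end{equation}
where in the last line $O$ runs through the orbits of $\gen h$. Other choices conjugate $(g_O,h_O)$ or multiply $g_O$ by a power of $h_O$, and do not change these values.

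\begin{defi}
Let $\chi_0$ be the trivial character and $\chi_1,\dots,\chi_d$ a basis of $\mathrm{Hom}(P,\{\pm1\})$. Set $\Gamma_0=\{\pm1\}^{d+1}$ and $\Gamma(P)=\Gamma_0\times C(P)$. For $(g,h)\in\Pi(P)$, the element $u(g,h)\in\Gamma(P)$ has components
\[\det(g,\chi_i^h),\qquad\det\nolimits_{K_S}\big(g,V(S)^h\big),\qquad u_{P/S}(g,h),\]
for $0\leq i\leq d$, for $S$ complex and for $S$ quaternionic respectively. Here the exponent $h$ denotes fixed points. For $b\in C_3(P)$, the element $\kappa(b)\in\Gamma(P)$ has component $\kappa_{P/S}(b)$ for $S$ quaternionic, and its other components are trivial.
\end{defi}

Let $M_*(P)$ be the complex obtained from $C_*(P)$ by adding the free abelian group $\Z\Pi(P)$ in degree $3$, with $\partial(g,h)=c_{g,h}$. Together, $\kappa$ and $u$ form a cocycle $\psi:M_3(P)\to\Gamma(P)$. Set
\[\cE(P)=\big(\mathcal Z(P)\times\Gamma(P)\big)\big/\big\{(\partial b,\psi(b))\mid b\in M_3(P)\big\}.\]
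Theorem A then reads as follows.

\begin{thm}\label{main}
There is an isomorphism $SK_1(\Z P)\cong\cE(P)$ which maps $Cl_1(\Z P)$ onto the image of $\Gamma(P)$.
\end{thm}

\begin{rem}
If $P$ has no quaternionic representation, $\kappa$ is trivial. In that case $\cE(P)$ is the quotient of $H_2(P)\times\Gamma(P)$ by the elements $\big([c_{g,h}],u(g,h)\big)$.
\end{rem}

The proof occupies the rest of this section. We use the cocycles from which $\psi$ is built in a slightly greater generality. For an $F_\infty P$-module $V$, the cocycle $\psi_V$ is trivial on $C_3(P)$ and maps $(g,h)$ to $\det(g,V^h)$. For a $(P,Q)$-biset $U$, the cocycle $\psi_U$ is given by $\kappa_U$ and $u_U$. Both are additive in $V$ or $U$, and compatible with pullback along group homomorphisms.

\subsection{Generators for $K_2$}

\begin{lem}\label{pi2}
There is an isomorphism $\pi_2\Sp[BP]\cong H_2(P)\times\Gamma_0$ which maps $\omega[g,h]$ to $\big([c_{g,h}],(\det(g,\chi_i^h))_i\big)$. The subgroup $\Gamma_0$ consists of the classes $\omega[g,1]=\eta g$, for $g\in\pm P^{\ab}$. The Hurewicz map $\pi_3\Sp[BP]\to H_3(P)$ is onto.
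\end{lem}

\begin{proof}
In the Atiyah--Hirzebruch spectral sequence, no differential reaches $H_0$, since $\Sp$ splits off, and the differential from $H_3(P)$ to $H_1(P;\F_2)$ is dual to $Sq^2=0$. This proves the last assertion, and shows that $\pi_2\Sp[BP]$ is an extension of $H_2(P)$ by $\eta\cdot(\pm P^{\ab})\cong\pm P^{\ab}\otimes\F_2$.

For $P=\gen t$ of order $2$, this group has basis $\eta^2,\eta t$ over $\F_2$, and $t\cdot t=\eta t$. The classes $\omega[t,1]$, $\omega[t,t]$, $\omega[-1,1]$, $\omega[-1,t]$ are $\eta t$, $0$, $\eta^2$, $\eta t+\eta^2$. So for both characters $\chi$ of $\gen t$, there is a homomorphism which maps $\omega[g,h]$ to $\det(g,\chi^h)$. Pulling back along the $\chi_i$ gives a map $\pi_2\Sp[BP]\to\Gamma_0$. It sends $\eta g$ to $(\chi_i(g))_i$, where $\chi_i(-1)=-1$, so it is bijective on $\eta\cdot(\pm P^{\ab})$.
\end{proof}

Let $M(P)$ be the spectrum obtained from the (uncompleted) spectrum $\Sp[BP]$ by attaching a $3$-cell along $\omega[g,h]$, for each $(g,h)\in\Pi(P)$. Each attaching map factors through the torus $f_{g,h}$, or through the circle $h$ if $g=-1$. These have no $3$-dimensional homology, so $M_*(P)$ is canonically a chain complex for $M(P)$. Set $D(P)=\pi_3M(P)$. We have an exact sequence
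\[\pi_3\Sp[BP]\to D(P)\to\Z\Pi(P)\stackrel{\omega}{\to}\pi_2\Sp[BP]\to\pi_2M(P)\to0.\]
The classes $[g,h]$ give a natural map $M(P)\to\Sigma X(P)$. Comparing with (\ref{les}) and using Lemma \ref{pi2}, we see that
\begin{equation}\label{compare}
D(P)\to\pi_2X(P)\ \hbox{ is onto,}\qquad H_2\big(M_*(P)\big)\cong\pi_2M(P)\cong SK_1(\Zt P).
\end{equation}
Thus $\varphi_V$ and $\varphi_U$ are defined on $D(P)$. So are $\psi_V$ and $\psi_U$, through the Hurewicz map. Our aim is to show that they agree.

For $y\in\pi_3\Sp[BP]$, the image of $y$ in $\pi_2TC(\Zt P)$ is the product $\theta y$, by Lemma \ref{split}. For a $(P,R)$-biset $U$, the map $U_*$ on $TC$ is linear over $TC(\Sp)$ and compatible with assembly. Hence
\begin{equation}\label{transfer}
U_*(\theta y)=\theta\,U_*(y).
\end{equation}

Let $Y$ be an annulus or a pair of pants, and let $Y\times S^1\to BP$ be a map whose restrictions to the boundary tori are maps $f_{g_i,h_i}$. The adjoint map $Y\to\Lambda BP$ gives a nullhomotopy of $\sum\pm[g_i,h_i]$, the signs coming from the orientations. It therefore defines an element of $D(P)$ which lifts $\sum\pm(g_i,h_i)$ and has trivial image in $\pi_2X(P)$. We call it a \emph{product class}. As $H_3(Y\times S^1)=0$, its Hurewicz image is represented by $Y\times S^1$, closed up by the cells $(g_i,h_i)$. For $g,g'\in C_P(h)$ and $k\in P$, there are product classes lifting
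\[(g,h)+(g',h)-(gg',h)\qquad\hbox{and}\qquad(g,h)-(g^k,h^k).\]

\begin{lem}\label{product}
The maps $\varphi_V$, $\varphi_U$, $\psi_V$ and $\psi_U$ are trivial on product classes.
\end{lem}

\begin{proof}
Only $\psi_U$ requires an argument. Each component of the pullback of $B_U$ to $Y\times S^1$ is a circle bundle over a finite covering $Y'$ of $Y$. As $Y'$ has boundary, it is a product $Y'\times S^1$. Its boundary tori correspond to orbits $O$. Up to conjugacy, all the $h_O$ are equal to the image $h\in Q$ of the fiber, and we may take for the $g_O$ the images of the boundary circles of $Y'$. The integers $r_O$ are the degrees of these circles over $\partial Y$.

The Euler characteristic of a compact oriented surface has the parity of the number of its boundary circles, and is multiplicative in coverings. So $\sum(r_O-1)$ is even, and the terms $(r_O-1)o(h_O)$ cancel. Let $m$ be the $3$-cycle of $BQ$ formed by $Y'\times S^1$ and by fillings of its boundary tori. It remains to show that
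\begin{equation}\label{seifert}
\kappa(m)=\big(1+o(h)+\iota(h)\big)\sum_Oo(g_O).
\end{equation}

If $h\notin\gen z$, then $C_Q(h)$ is cyclic. The cycle $m$ lifts to the corresponding covering, so $\kappa(m)=0$. The right hand side vanishes too, since $o$ is additive on $C_Q(h)$ and $\partial Y'$ is a boundary.

Suppose that $h\in\gen z$. The class $wx^2$ comes from $\bar Q=Q/\gen z$, and the map $Y'\times S^1\to B\bar Q$ extends to $Y'\times D^2$. So in $B\bar Q$, the cycle $m$ is homologous to a sum of cycles $m_O$, each formed by a filling and by the product of a boundary circle with $D^2$. The cycle $m_O$ comes from the cyclic group $\gen{\bar g_O}$, on which $wx^2$ vanishes unless $w(g_O)=x(g_O)=1$. In that case $g_O^2=z$, and there are two possibilities.
\begin{itemize}
\item If $h=1$, we can fill by a solid torus with meridian $h$. Then $m_O$ is $S^1\times S^2$, and $\kappa(m_O)=0$.
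\item If $h=z$, we can fill by a solid torus with meridian $hg_O^{-2}$. Then $m_O$ is $\mathbb RP^3$, its fundamental group maps isomorphically to $\gen{\bar g_O}$, and $\kappa(m_O)=1$.
\end{itemize}
Thus $\kappa(m)=0$ for $h=1$. For $h=z$, we get $\kappa(m)=\sum w(g_O)x(g_O)$, and this equals $\sum o(g_O)$ because the difference of the two functions is additive on $Q$. This proves (\ref{seifert}).
\end{proof}

\subsection{Reduction to wreath products}

Let $\cB(G)$ be the abelian group generated by symbols $g\wedge h$, for commuting $g,h\in G$, with the relations
\[g\wedge g=0,\quad g\wedge h=-h\wedge g,\quad g^k\wedge h^k=g\wedge h,\quad gg'\wedge h=g\wedge h+g'\wedge h,\]
for $k\in G$ (acting by conjugation) and $g,g'\in C_G(h)$. There is a natural map $\cB(G)\to H_2(G)$, sending $g\wedge h$ to $[c_{g,h}]$.

\begin{lem}\label{detect}
Suppose that $\cB(G)\to H_2(G)$ is injective. Let $\delta:D(G)\to\Q/\Z$ be a homomorphism which vanishes on product classes, on the image of $\pi_3\Sp[BG]$, and on the image of $D(A)$ for every abelian subgroup $A$. Then $\delta=0$.
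\end{lem}

\begin{proof}
The map $\delta$ factors through the kernel of $\omega$ in $\Z\Pi(G)$. Extend it to $t:\Z\Pi(G)\to\Q/\Z$. We have to show that $t$ factors through $\omega$, so we may change $t$ by any map which does.

By the first hypothesis, $t(g,h)$ is additive in $g\in C_G(h)$, and invariant under conjugation. For $A$ abelian, $\omega:\Z\Pi(A)\to\pi_2\Sp[BA]$ is onto by Lemma \ref{pi2}, and $t$ kills its kernel. So $t$ induces a map $t_A$ on $\pi_2\Sp[BA]$. In particular $2t(g,1)=0$, and $t(-,1)$ defines a homomorphism on $\pm G^{\ab}\otimes\F_2\cong\Gamma_0$. By Lemma \ref{pi2} we may therefore assume that $t(g,1)=0$ for all $g$, including $g=-1$.

Now each $t_A$ factors through $H_2(A)=\bigwedge^2A$. Hence $t(-1,h)=0$, $t(g,g)=0$ and $t(g,h)=-t(h,g)$. So $t$ factors through $\cB(G)$, and then through $H_2(G)$, as $\Q/\Z$ is injective.
\end{proof}

\begin{lem}\label{wreath}
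Let $R$ be cyclic, semidihedral or generalized quaternion, and let $U$ be a $(P,R)$-biset such that $P$ is transitive on $U/R$. Then the action of $P$ on $U$ factors through a $2$-group $W$ of automorphisms of the $R$-set $U$ for which $\cB(W)\to H_2(W)$ is bijective. In particular $\pi_2M(W)=0$.
\end{lem}

\begin{proof}
The automorphism group of the $R$-set $U$ is the wreath product of $R$ with a symmetric group of degree a power of $2$. The image of $P$ lies in a Sylow $2$-subgroup $W\cong R\wr C_2\wr\dots\wr C_2$. We use induction on the number of factors.

We have $H_2(R)=0$, and symbols of elements of a cyclic group vanish. A non-cyclic abelian subgroup of $R$ occurs only when $R$ is semidihedral, and is then a four-group containing the central involution $z$. The map $g\mapsto g\wedge z$ is additive on $R$, and vanishes on the elements of order at least $4$, which generate $R$. So $\cB(R)=0$.

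Suppose that $\cB(G)\cong H_2(G)$. Expanding symbols shows that the natural map
\[\cB(G)\oplus\cB(G)\oplus(G^{\ab}\otimes G^{\ab})\to\cB(G\times G)\]
is onto. By the K\"unneth formula, $\cB(G\times G)\cong H_2(G\times G)$.

Let $G\wr C_2=(G\times G)\rtimes\gen\sigma$, and consider a symbol $k\wedge l$ whose entries are not both in $G\times G$. Using the relations, we may assume that $l=(a,1)\sigma$ and $k\in G\times G$. Then $k=(c,c)$ with $c\in C_G(a)$. As $k$ is the square of $(c,1)\sigma$, we have $k\wedge\sigma=-k\wedge(c,1)$, so
\[k\wedge l=k\wedge(a,1)-k\wedge(c,1).\]
Hence the coinvariants $H_2(G\times G)_{C_2}$ map onto $\cB(G\wr C_2)$. On the other hand they map isomorphically to $H_2(G\wr C_2)$, by the Lyndon--Hochschild--Serre spectral sequence: the extension splits, $H_2(C_2)=0$, and $H_1(G\times G)$ is an induced module. This completes the induction. The last assertion follows from (\ref{compare}).
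\end{proof}

\subsection{Complex representations}

\begin{lem}\label{lens}
If $C$ is cyclic, the map $\pi_3\Sp[BC]\to\pi_2X(C)$ is zero. Thus $\pi_2X(C)$ is the kernel of $\omega$ in $L(C)$.
\end{lem}

\begin{proof}
We show that $\omega$ maps onto $\pi_3\Sp[BC]$. Let $C=\gen t$ have order $N$. The circle bundle $S^3/C\to S^2$, with the classifying map $S^3/C\to BC$, defines a map $S^2\to(\Lambda BC)_{h\T}$. Its image under $\omega$ is a framed lens space $y$, whose Hurewicz image generates $H_3(C)$. For $N=1$ this is the Hopf fibration, and $y$ is a generator $\nu$. So the image of $\omega$ always contains $\nu$. It also contains $\eta^2t=\eta\,\omega[t,1]$.

Let $N>1$, and give $BC$ one cell in each dimension. The classes $\nu$ and $\eta^2t$ generate $\pi_3\Sp[S^1]$, where $S^1$ is the $1$-skeleton. The $4$-skeleton of $BC/S^1$ is stably $(S^2\vee S^3)\cup e^4$, with attaching map $(\eta,N)$, because $Sq^2$ is non-zero on $H^2(C;\F_2)$. So its third stable homotopy group is cyclic of order $2N$. It maps onto $H_3(C)$, hence is generated by $y$.
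\end{proof}

\begin{lem}\label{cyclic}
After replacing $s$ by its inverse if necessary, we have $\varphi_\lambda=\psi_\lambda$ on $D(C)$, for every faithful linear character $\lambda$ of a cyclic group $C=\gen t$ of order $N\geq4$.
\end{lem}

\begin{proof}
In this proof, the signs $\pm$ in formulas depend only on conventions.

We first compare $\ell:(\Zt C)^\times=\pi_1TC(\Sp[C])\to\Zt C$ with the logarithm of Oliver and Taylor,
\[\Lg(v)=\log v-\tfrac12\,\sq(\log v),\]
where $\sq$ is the ring endomorphism $t\mapsto t^2$. Both maps are natural in $C$, so they pass to the inverse limit $\Zt[[t-1]]$ over $N$. The limit of the groups $H_1(\Lambda BC)=C\otimes\Zt C$ is also $\Zt[[t-1]]$. Set $\nabla=t\,d/dt$. In the limit, the Dennis trace is $v\mapsto\pm\nabla v/v$, and $\trf$ induces Connes' operator $\pm\nabla$ from $H_0$ to $H_1$. So (\ref{square}) gives
\[\pm\nabla\ell(v)=(1-\sq)(\nabla v/v)=\nabla\Lg(v).\]
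Hence $\Lg(v)\mp\ell(v)$ is a constant, which can be computed by applying the augmentation. On $\Zt^\times/\{\pm1\}$, both $\Lg=\frac12\log$ and $\ell$ are isomorphisms onto $2\Zt$, the latter by (\ref{les}). So there is $e\in\Zt$, independent of $N$, such that
\[\Lg(v)=\pm\big(\ell(v)+e\cdot\aug\,\ell(v)\big).\]

Let $v\in\pi_1X(C)$, with $\ell(v)=\sum a_hh$, and let $g\in\pm C$. The product $g\cdot v\in\pi_2X(C)$ is $\sum a_h[g,h]$, and its image in $K_2$ is $\{g,v\}^{\pm1}$. The trace of $\lambda(h)$ is $N/2$, $-N/2$ or $0$, according as $h$ has order $1$, order $2$ or larger order. It follows that $\Tr(\log\lambda(v))/N$ is the coefficient of $1$ in $\Lg(v)$. By Lemma \ref{symbol}, and after inverting $s$ if necessary,
\[\varphi_\lambda(g\cdot v)=\lambda(g)^{a_1+e\sum a_h}.\]
By (\ref{les}) we can choose $v$ with $\ell(v)=4t-2t^2$. Then $t\cdot v=4[t,t]-[t^2,t^2]=0$, so $\lambda(t)^{2e}=1$. As $N$ is arbitrary, $e=0$. Thus $\varphi_\lambda$ and $\psi_\lambda$ agree on the subgroup $I(C)$ of $\pi_2X(C)$ generated by the products $g\cdot v$.

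The image of $\ell$ is the kernel of $\omega:\Zt C\to\pm C$. So the map $[g,h]\mapsto g\otimes(-h)$ identifies $L(C)/I(C)$ with the quotient of $\pm C\otimes\pm C$ by the elements $h\otimes(-h)$, for $h\in C$. This quotient is generated by $(-1)\otimes(-1)$, $(-1)\otimes t$ and $t\otimes(-1)$, which have order at most $2$ and are sent by $\omega$ to $\eta^2$, $\eta t$ and $\eta t$. Hence $\pi_2X(C)/I(C)$ is generated by $(-1)\otimes t+t\otimes(-1)$.

Embed $C$ in a cyclic group $C'$ of order $2N$, and extend $\lambda$ to $C'$. There $t$ is a square, so $\pi_2X(C)$ maps into $I(C')$. The lemma follows by naturality.
\end{proof}

From now on $s$ is normalized as in this lemma. The formula for $s\{\zeta,v\}$ is not used again.

\begin{prop}\label{complex}
For every $F_\infty P$-module $V$, we have $\varphi_V=\psi_V$ on $D(P)$. If $V$ is defined over $\Qt$, both maps are trivial.
\end{prop}

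\begin{proof}
We may assume that $V$ is simple. For $P$ abelian, $V$ is pulled back from a faithful character of a cyclic group of order at least $4$, and Lemma \ref{cyclic} applies.

In general $V$ is monomial. So $V=F_\infty U\otimes_{F_\infty C}\lambda$, where $\lambda$ is a linear character of a cyclic group $C$, and $U$ is a $(P,C)$-biset with $U/C$ transitive. By Lemma \ref{wreath} and naturality, we may assume that $\cB(P)\cong H_2(P)$. For $y\in\pi_3\Sp[BP]$ we have $\psi_V(y)=1$, while
\[\varphi_V(\theta y)=\varphi_\lambda(\theta\,U_*y)=1\]
by (\ref{transfer}) and Lemma \ref{lens}. With Lemma \ref{product} and the abelian case, this shows that Lemma \ref{detect} applies to $\varphi_V\psi_V^{-1}$. The last assertion follows from Lemma \ref{symbol}.
\end{proof}

\subsection{Quaternionic representations}

We keep Notation \ref{quat}.

\begin{lem}\label{abelian}
If $A$ is abelian and $U$ is an $(A,Q)$-biset, then $\varphi_U=\psi_U$ on $D(A)$.
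\end{lem}

\begin{proof}
We may assume that $A$ is transitive on $U/Q$. Then $U=U_0\times_CQ$, for a cyclic subgroup $C$ of $Q$ and an $(A,C)$-biset $U_0$. The map $B_U\to BQ$ lifts to the covering given by $C$, where we can also take all the fillings. So on a cycle of $M_3(A)$, the terms involving $\kappa$ add up to zero, and $\psi_U$ is given by $\tau_U$.

For a linear character $\alpha$ of $C$, set $V_\alpha=F_\infty U_0\otimes_{F_\infty C}\alpha$. Each orbit of $\gen h$ with $\alpha(h_O)=1$ contributes one line to $V_\alpha^h$, and $g$ permutes these lines. So for $g\in A$,
\[\det(g,V_\alpha^h)=\prod_{O:\ \alpha(h_O)=1}(-1)^{r_O-1}\alpha(g_O).\]
Let $\lambda$ be a faithful character of $C$, and set $\varepsilon=\lambda^{N/2}$. Then $\varepsilon=(-1)^o$ on $C$. As $N/2$ is even, comparison with (\ref{uU}) gives
\[(-1)^{\tau_U(g,h)}=\det(g,V_\lambda^h)^{N/2}\,\det(g,V_\varepsilon^h)\,\det(g,V_1^h).\]
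This also holds for $g=-1$, since $\dim V_\varepsilon^h+\dim V_1^h\equiv\sum o(h_O)\pmod 2$. The modules $V_\varepsilon$ and $V_1$ are defined over $\Qt$. By Proposition \ref{complex} we get $\psi_U=\varphi_{V_\lambda}^{N/2}$ on $D(A)$, and this is $\varphi_U$ by Lemma \ref{resQ}.
\end{proof}

\begin{lem}\label{degree}
For $y\in\pi_3\Sp[BQ]$, the element $\varphi_Q(\theta y)$ is the value of $\kappa$ on the Hurewicz image of $y$.
\end{lem}

\begin{proof}
We take $U=Q$, and show that $\delta=\varphi_U-\psi_U$ vanishes on the image of $\pi_3\Sp[BQ]$.

Choose $b\in Q$ outside $\gen a$. For $h\in\{1,z\}$, let $p_h$ be a product class lifting $(a,h)+(b,h)-(ab,h)$. For $g\in\{a,b,ab\}$, the element $z$ is a square in $\gen g$. So by Lemma \ref{pi2}, $(g,z)-(g,1)$ lifts to an element $y_g$ of $D(\gen g)$, and
\[\psi_U(y_g)=\tau_U(g,z)+\tau_U(g,1)=o(g).\]
The element $p_z-p_1-y_a-y_b+y_{ab}$ is the image of some $y_0\in\pi_3\Sp[BQ]$. Lemmas \ref{product} and \ref{abelian} give $\delta(y_0)=0$ and
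\[\kappa(y_0)=\psi_U(y_0)=o(a)+o(b)+o(ab)=1.\]
Since $H_3(Q)$ is a cyclic $2$-group, it is generated by the image of $y_0$.

It remains to show that $\varphi_Q(\theta y)=0$ for $y$ in the kernel of the Hurewicz map. This holds for $\nu$ and for the classes $\eta^2g$, by Lemma \ref{lens}. Modulo these, the kernel is naturally a quotient of $H_2(Q;\F_2)$, by the Atiyah--Hirzebruch spectral sequence. So $\varphi_Q$ defines a class in $H^2(Q;\F_2)$. As $H_2(Q)=0$ and $Q^{\ab}$ is elementary abelian, this class is $\beta^2$ for a unique $\beta\in\mathrm{Hom}(Q,\F_2)$.

Let $Q_0$ be a quaternion subgroup of order $8$. The map $\Qt Q_0\to\Delta\otimes\Qt$ factors through the faithful simple factor of $\Qt Q_0$. The automorphisms of $Q_0$ induce inner automorphisms of this factor, so they act trivially on its $K_2$. Hence the restriction of $\beta^2$ to $Q_0$ is invariant under $\mathrm{Aut}(Q_0)$. So is the restriction of $\beta$, which is therefore zero. The subgroups $Q_0$ generate $Q$, so $\beta=0$.
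\end{proof}

\begin{prop}\label{quaternionic}
For every $(P,Q)$-biset $U$, we have $\varphi_U=\psi_U$ on $D(P)$.
\end{prop}

\begin{proof}
We may assume that $U/Q$ is transitive, and then, by Lemma \ref{wreath}, that $\cB(P)\cong H_2(P)$. For $y\in\pi_3\Sp[BP]$, formula (\ref{transfer}) and Lemma \ref{degree} give
\[\varphi_U(\theta y)=\varphi_Q(\theta\,U_*y)=\kappa(U_*y)=\psi_U(y).\]
By Lemmas \ref{product} and \ref{abelian}, we can apply Lemma \ref{detect} to $\varphi_U-\psi_U$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We write all groups additively. Let $\varphi$ be the map to $C(P)$, and let $\psi_0$ be the component of $\psi$ in $\Gamma_0$. By Propositions \ref{complex} and \ref{quaternionic}, we have $\psi=(0,\varphi)$ on $D(P)$. Hence (\ref{loc}) and (\ref{compare}) give
\begin{equation}\label{cl}
Cl_1(\Z P)\cong C(P)/\varphi\big(D(P)\big)=C(P)/\psi\big(D(P)\big).
\end{equation}

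Write $H_i$ for the homology groups of $M_*(P)$. The definition of $\cE(P)$ gives an exact sequence
\[0\to\Gamma(P)/\psi(H_3)\to\cE(P)\to H_2\to0.\]
By Lemma \ref{pi2}, the map $\psi_0:H_3\to\Gamma_0$ is onto, since the cycles $c_{g,1}$ are boundaries in $C_*(P)$. The same lemma shows that its kernel is the image of $D(P)$. So the inclusion of $C(P)$ in $\Gamma(P)$ identifies the left hand term with (\ref{cl}). By (\ref{compare}), the right hand term is $SK_1(\Zt P)$. It remains to compare this extension with (\ref{ext}).

Decompose $SK_1(\Zt P)=\pi_2M(P)$ as a direct sum of cyclic groups. Let $y$ be a generator of one of them, of order $m$. Choose $\tilde y\in\pi_3(M(P);\Z/m)$ with Bockstein $y$. Its Hurewicz image is represented by a chain $b\in M_3(P)$ with $\partial b=mc$, where the cycle $c$ represents $y$. In $\cE(P)$ we have
\[m\,(c,0)=\big(0,-\psi(b)\big).\]

The element $\tilde y$ also has an image in $K_2(\Qt P;\Z/m)$. The Bockstein of this image is zero, since $y$ lies in $SK_1$. So the image belongs to $K_2(\Qt P)/m$, and defines an element $\varphi(\tilde y)$ of $C(P)/m$. Lift $y$ to the relative group of $K(\Zt P)\to K(\Qt P)$, and let $\hat y$ be the image of this lift in $SK_1(\Z P)$. The usual relation between the Bockstein and the boundary map of a fibration gives
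\[m\hat y\equiv\pm\,\partial\varphi(\tilde y)\pmod{m\,Cl_1(\Z P)}.\]

We claim that $\psi(b)=(0,\varphi(\tilde y))$ in $\Gamma(P)/m$. Consider the component of index $S$, and let $\rho:P\to W$ be given by Lemma \ref{wreath} for the biset $P/S$. The $K_S$-linear representation $V(S)$, or the biset $P/S$, is pulled back along $\rho$. So both components can be computed from $\rho_*\tilde y\in\pi_3(M(W);\Z/m)$. As $\pi_2M(W)=0$, this element is the reduction of an element of $D(W)$, on which the two maps agree by Proposition \ref{complex} or \ref{quaternionic}. For the component of index $\chi_i$, the same argument applies to $\chi_i:P\to W=\{\pm1\}$, and shows that this component of $\psi(b)$ is trivial. The claim follows.

We can now change $\hat y$ by an element of $Cl_1(\Z P)$, and if necessary by a sign, so that $m\hat y$ corresponds to $m\,(c,0)$ under (\ref{cl}). Each of the groups $SK_1(\Z P)$ and $\cE(P)$ is obtained from $Cl_1(\Z P)$ by adjoining one generator for each $y$, subject to the relation which gives its $m$-th multiple. These relations are the same, so the two groups are isomorphic, compatibly with the inclusions of $Cl_1(\Z P)$. \qed

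\section{Computing some Whitehead groups}

Let $P$ be an extra-special or almost extra-special $2$-group, with $P'=\gen z$. Commutators induce an alternating form $b$ on the $\F_2$-vector space $E=P/\gen z$, of rank $2r$. The algebra $\Q P$ is the product of copies of $\Q$ and of one faithful factor. With $\mathbb H$ the rational Hamilton quaternions, the three cases are as follows (see \cite{BR} for the classification of the groups).
\[\begin{array}{c|c|c}
P&\hbox{faithful factor}&C(P)\\ \hline
D_8^{*r}&M_{2^r}(\Q)&1\\
Q_8*D_8^{*(r-1)}&M_{2^{r-1}}(\mathbb H)&\F_2\\
D_8^{*r}*C_4&M_{2^r}(\Q(i))&\mu_4
\end{array}\]
In each case $P$ has as many real as rational irreducible representations, so $Wh(P)=SK_1(\Z P)$.

\begin{lem}\label{extra}
We have $SK_1(\Zt P)=0$. If $P=Q_8*D_8^{*(r-1)}$, then $\cB(P)\to H_2(P)$ is injective.
\end{lem}

\begin{proof}
Consider Ganea's exact sequence $P^{\ab}\otimes\gen z\to H_2(P)\to\bigwedge^2E\stackrel{b}{\to}\F_2$. The image of the first map is generated by the classes $[c_{g,z}]$. Using a symplectic basis, one sees that the kernel of $b$ is generated by the exterior products of orthogonal vectors. So $\cB(P)$ maps onto $H_2(P)$, and the first assertion follows from (\ref{compare}).

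Let $P=Q_8*D_8^{*(r-1)}$. The map $g\mapsto g\wedge z$ vanishes on the elements of order $4$. These form more than half of $P$, so they generate it, and the map is zero. Hence $\cB(P)$ is an $\F_2$-vector space, spanned by symbols $v\wedge v'$ of orthogonal vectors of $E$. It maps onto the kernel of $b$, so it is enough to show that its dimension is at most $\binom{2r}2-1$.

Fix a symplectic basis $e_1,f_1,\dots,e_r,f_r$, and let $v_0$ be the sum of its vectors. Let $\cB_0$ be the span of the symbols of orthogonal basis vectors, which has dimension at most $\binom{2r}2-r$. The orthogonal of a basis vector is spanned by basis vectors, so $\cB_0$ contains every symbol having a basis vector as one entry. Every hyperplane of $E$ is spanned by basis vectors and sums of two of them. The orthogonal of such a sum is spanned by basis vectors and $v_0$. So $v\mapsto v\wedge v_0$ is a linear map from $v_0^\perp$ onto $\cB(P)/\cB_0$. It kills each $e_j+f_j$, since $(e_j+f_j)\wedge v_0\equiv(e_j+f_j)\wedge(e_j+f_j)=0$. Hence $\cB(P)/\cB_0$ has dimension at most $(2r-1)-r$.
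\end{proof}

\begin{proof}[Proof of Theorem B]
By Lemma \ref{extra}, $Wh(P)$ is the group (\ref{cl}). This gives Assertion 1. For the other two, note that if $c$ has order $4$ and $y$ is an involution commuting with $c$, then
\[\gamma=(c,y)+(c,cy)+(c,c^{-1})+(c,1)\]
lies in the kernel of $\omega$ for the group $\gen{c,y}$, since $(-y)(-cy)(-c^{-1})(-1)=1$. So $\gamma$ lifts to $D(\gen{c,y})$.

\medskip\noindent
\emph{Assertion 3.} Let $c$ generate the center of $P$, and let $V$ be the simple module of dimension $2^r$ on which $c$ acts as $i$. Then $Wh(P)=\mu_4/\psi_V(D(P))$. The space $V^h$ is zero unless $h=1$ or $h$ is a non-central involution, and in the latter case it has dimension $2^{r-1}$. Taking for $y$ a non-central involution, we find
\[\psi_V(\gamma)=i^{2^{r-1}}\cdot i^{2^r}=(-i)^{2^{r-1}}.\]
This settles the case $r=1$.

For $r=2$ we have $\psi_V(\gamma)=-1$. All the spaces $V^h$ have even dimension, and $g^2$ acts as a scalar $\pm1$, so $\det(g,V^h)=\pm1$ for all $(g,h)$. Thus $Wh(P)$ has order $2$.

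For $r\geq3$ the dimension of $V^h$ is a multiple of $4$. If $g=-1$ or $g\in\gen{h,c}$, then $g$ acts on $V^h$ as a scalar in $\mu_4$. Otherwise $g$ is conjugate to $gz$ in $C_P(h)$, so it has two opposite eigenvalues in $\mu_4$ on $V^h$, with the same even multiplicity. In both cases $\det(g,V^h)=1$, so $Wh(P)\cong\mu_4$.

\medskip\noindent
\emph{Assertion 2.} We must decide whether $\varphi:D(P)\to C(P)=\F_2$ is zero. Let $A$ be a maximal abelian subgroup of $P$. The squaring map is a quadratic form of Witt index $r-1$ on $E$. So $A=\gen c\times Y$, with $c^2=z$ and $Y$ elementary abelian of order $2^{r-1}$. The group $H=C_P(Y)$ is normal of index $2^{r-1}$, and $H=Q\times Y$, with $Q$ quaternion of order $8$ and $c\in Q$.

Let $U$ be the $(P,Q)$-biset $P/Y$. The module induced through $U$ from the faithful simple $\Q Q$-module has dimension $2^{r+1}$, and $z$ acts on it as $-1$. So it is the faithful simple $\Q P$-module, and $\varphi=\varphi_U$.

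Choose representatives for $P/H$ in $C_P(Q)$. They show that the restriction of $U$ to $A$ is the disjoint union of the bisets given by the $2^{r-1}$ homomorphisms $A\to\gen c\leq Q$ which fix $c$. By Lemma \ref{resQ} and Proposition \ref{complex}, it follows that
\[\varphi=\psi_V^2\quad\hbox{on }D(A),\]
where $V$ is now the sum of the characters of $A$ which map $c$ to $i$.

If $r=1$, the element $(c,1)-(c,z)$ lies in the kernel of $\omega$, and $\psi_V$ maps it to $i$. If $r=2$ and $Y=\gen y$, then $\psi_V(\gamma)=-i$. In both cases $\varphi\neq0$, so $Wh(P)$ is trivial.

Let $r\geq3$. Each $V^h$ has dimension $0$, $2^{r-2}$ or $2^{r-1}$, which is even, and $g^2$ acts as a scalar $\pm1$. So $\det(g,V^h)^2=1$, and $\varphi$ vanishes on $D(A)$. This holds for every maximal abelian subgroup $A$.

By Proposition \ref{quaternionic}, the restriction of $\varphi$ to $\pi_3\Sp[BP]$ is given by the class of $\kappa_U$, which is the transfer of $wx^2$ from $H$ to $P$. The characters $w$ and $x$ of $H$ are trivial on $z$, so they extend to $P$. This transfer is therefore a multiple of $|P:H|$, hence zero. Finally, $\varphi$ vanishes on product classes. Lemmas \ref{extra} and \ref{detect} now give $\varphi=0$, so $Wh(P)$ has order $2$.
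\end{proof}

\end{document}
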